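\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\spin}{\mathrm{spin}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Motivic Spin Galois representations from the finite Clifford group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $m\geq 7$ with $m\equiv 0,1,7 \bmod 8$, S.~Tang constructed potentially automorphic, motivic compatible systems of representations of $\Gamma_\Q$ with monodromy group $\Spin_m$ at a density one set of primes. We give a simpler proof, which starts from the finite group of even monomials in the Clifford algebra. It uses no potential automorphy theorem, no density one irreducibility theorem, and no classification of subgroups or of formal characters. The resulting systems are automorphic over $\Q$ and have full monodromy at every prime.
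\end{abstract}

\maketitle

\section{Introduction}

Which reductive groups are motivic Galois groups? Serre raised this question in \cite[8.4]{ser:mot}. A more accessible form of it asks for compatible systems of Galois representations that have a prescribed algebraic monodromy group and occur in the cohomology of algebraic varieties. Such systems were found for $E_6$ in \cite{bce}, and Tang \cite{tang} adapted the method of that paper to spin groups. For odd spin groups there is also a route through the work of Kret and Shin \cite{ks}, explained in \cite[\S 6]{tang}. Our purpose is to give a simpler proof of Tang's main theorem, in the following form.

\begin{thm}[Theorems \ref{thm:system} and \ref{thm:motive}]\label{thm:main}
Suppose that $m\geq 7$ and $m\equiv 0,1,7\bmod 8$, and let $\spin\colon\Spin_m\to\GL_N$ be the spin representation (a half-spin representation if $m$ is even). There are a number field $M\subset\C$ and a strictly compatible system
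\[R_\lambda\colon\Gamma_\Q\to\GL_N(\ov M_\lambda),\]
with distinct Hodge--Tate weights, that has the following properties.
\begin{enumerate}
\item For every $\lambda$ we have $R_\lambda=\spin\circ r_\lambda$, where $r_\lambda\colon\Gamma_\Q\to\Spin_m(\ov M_\lambda)$ is a continuous homomorphism with Zariski-dense image.
\item There is a regular L-algebraic cuspidal automorphic representation $\Pi$ of $\GL_N(\A_\Q)$ such that $R_\lambda\cong r_{\Pi,\iota}$ for every $\lambda$ and every $M$-isomorphism $\iota\colon\ov M_\lambda\cong\C$.
\item There are a smooth projective variety $X/\Q$ and integers $i,j$ such that, for every $l$ and every $\lambda\mid l$, the representation $R_\lambda$ embeds in $H^i(X_{\ov\Q},\ov\Q_l(j))$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.1]{tang}, which asserts (1) above a density one set of rational primes, and (2) over some totally real field.

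\textbf{Method and plan of the paper.}
The outline is that of \cite{bce,tang}: construct a residual representation, lift it by the method of Khare and Wintenberger \cite{kw}, and study the resulting compatible system. The simplification has two sources.

The first is the choice of residual image. We take the group $E$ of even Clifford monomials $\pm e_{i_1}\cdots e_{i_{2a}}$. It spans the even Clifford algebra, so it is irreducible in the spin representation. To realize it as a Galois group one only has to diagonalize a quadratic form. Its spin representation is monomial, so it is residually automorphic from the start. These facts are proved in \S\ref{sec:res} and used for lifting in \S\ref{sec:lift}. The group $E$ also acts on $\mathfrak{so}_m$ through distinct characters, which leaves few possibilities for the monodromy group of the lift.

The second is Lemma \ref{lem:cube}, which recognizes $\Spin_m$ from its maximal torus and one nilpotent element. It does not assume irreducibility, and so in \S\ref{sec:system} it applies at every $\lambda$. In \S\ref{sec:motive} we deduce (3) by the argument of \cite[\S 5]{bce} and \cite[\S 5]{tang}; that step is not new. In \S\ref{sec:compare} we compare the proof with earlier ones.

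\subsection{Notation}\label{sec:notation}
We write $\Gamma_F$ for the absolute Galois group of a field $F$, $c\in\Gamma_\Q$ for complex conjugation, $\kappa$ for the $p$-adic cyclotomic character, and $r|_v$ for the restriction of $r$ to a decomposition group at $v$. Strict compatibility is meant in the sense of \cite[\S 5.1]{blggt}.

Fix $m$ as in Theorem \ref{thm:main} and put $n=\lfloor m/2\rfloor$. Thus $N=2^n$ for odd $m$ and $N=2^{n-1}$ for even $m$. The following objects are defined over $\Z[\frac12,\sqrt{-1}]$; see \cite[Lecture 20]{fh} for their construction. Let $V$ be the quadratic space with orthonormal basis $e_1,\dots,e_m$. In its Clifford algebra $e_i^2=1$, and $e_ie_j=-e_je_i$ for $i\ne j$. The even part $C^+$ has as a basis the ordered products $e_I=\prod_{i\in I}e_i$ with $|I|$ even. It is the matrix algebra $\mathrm M_N$ for odd $m$, and $\mathrm M_N\times\mathrm M_N$ for even $m$. Let $U$ be its unit group. Then
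\[G:=\Spin_m\ \subset\ U=\GL_N\ \text{ or }\ \GL_N\times\GL_N,\]
and $\g=\Lie G$ has basis $e_ie_j$ $(i<j)$. \emph{The letter $\sigma$ always denotes one of the projections $U\to\GL_N$}, or its restriction to $G$. For even $m$ we keep track of both, because neither is faithful on $G$.

Let $T\subset G$ be the preimage of the torus $\SO_2^n$ rotating the planes $\langle e_{2i-1},e_{2i}\rangle$. In the usual coordinates on $X^\bullet(T)\otimes\mathbb R=\mathbb R^n$, the root system $\Phi$ consists of the $\pm\epsilon_i\pm\epsilon_j$, together with the $\pm\epsilon_i$ if $m$ is odd. The cocharacters are the integer vectors with even coordinate sum. The weights of the representations $\sigma$, taken together, are the vertices $(\pm\frac12,\dots,\pm\frac12)$ of a cube, each occurring once. For even $m$ they are divided between the two $\sigma$ by the parity of the number of minus signs. We write $\spin$ for the $\sigma$ with highest weight $\omega=(\frac12,\dots,\frac12)$.

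The half-sum $\rho^\vee$ of the positive coroots is $(n,\dots,1)$ for odd $m$ and $(n-1,\dots,0)$ for even $m$. Its coordinate sum
\[d=\langle 2\omega,\rho^\vee\rangle\]
is even by the congruence on $m$, so $\rho^\vee$ is a cocharacter. The congruence also says that there is a multiple $b$ of $4$ with $|m-2b|\le1$. Put
\[\gamma=e_1e_3\cdots e_{2b-1}\in G.\]
Then $\gamma^2=(-1)^{b(b-1)/2}=1$. On each of the $n$ planes $\gamma$ is a reflection, so it acts on $T$ by inversion. Hence each $\sigma$ is self-dual. It is in fact \emph{orthogonal}: if $(\ ,\ )$ is the invariant form and $x$ is a weight vector, then $0\neq(x,\gamma x)=(\gamma x,x)$.

For $\iota\colon\ov\Q_l\cong\C$ we normalize automorphic Galois representations so that $r_{\Pi,\iota}$ has the Satake parameters of $\Pi$ as its geometric Frobenius classes. Thus $\Pi$ is regular L-algebraic, and $r_{\Pi,\iota}$ is the representation attached in \cite{blggt} to $\Pi\otimes|\det|^{(N-1)/2}$. We call a Galois representation \emph{automorphic} if it is $r_{\Pi,\iota}$ for a cuspidal $\Pi$. The following theorem is the work of many authors; see \cite[Theorem 2.1.1 and \S 5.1]{blggt} and \cite{car}.

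\begin{thm}\label{thm:galois}
Let $\Pi$ be a self-dual, regular L-algebraic, cuspidal automorphic representation of $\GL_N(\A_\Q)$. The semisimple representations $r_{\Pi,\iota}$ form a strictly compatible system over a number field $M\subset\C$, with distinct Hodge--Tate weights. For $q\ne l$ the Weil--Deligne representation of $r_{\Pi,\iota}|_q$ is pure of weight $0$. In particular, for $j\geq 0$, the $j$-th power of its monodromy operator maps the part of Frobenius weight $j$ isomorphically onto the part of weight $-j$.
\end{thm}

\section{Construction of the residual representation}\label{sec:res}

Let $E=\{\pm e_I: |I|\text{ even}\}\subset G$. This group has order $2^m$ and is the preimage of the diagonal subgroup $D\subset\SO_m$. Let $\chi_i\colon E\to\{\pm1\}$ be the character by which it acts on $e_i\in V$. The only relation among these quadratic characters is $\chi_1\cdots\chi_m=1$. The next lemma is classical.

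\begin{lem}\label{lem:E}
The following hold over any field of characteristic $\ne2$ containing $\sqrt{-1}$.
\begin{enumerate}
\item Each $\sigma|_E$ is absolutely irreducible.
\item Each $\sigma|_E$ is induced from a character of $E\cap T$.
\item The group $E$ acts on $\g$ through the characters $\chi_i\chi_j$ $(i<j)$, which are nontrivial and pairwise distinct.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds because $E$ spans $C^+$. The abelian group $E\cap T$ has order $2^{n+1}$, hence index $N$ in $E$, so (2) follows from (1) by Frobenius reciprocity. For (3), use the basis $e_ie_j$ and the inequality $m>4$.
\end{proof}

We now realize $E$ as a Galois group. The link between such embedding problems and Hasse invariants is well known; see \cite{fro}, and \cite{sch} for extraspecial groups.

\begin{prop}\label{prop:s}
There is a continuous surjection $s\colon\Gamma_\Q\to E$ with $s(c)=\pm\gamma$.
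\end{prop}
\begin{proof}
Let $Q$ be the diagonal rational quadratic form with $b$ coefficients $-1$ and $m-b$ coefficients $1$. Since $4\mid b$, its determinant is $1$ and its Hasse invariant $\binom b2(-1,-1)\in\mathrm{Br}(\Q)$ is zero.

A nondegenerate rational form of rank at least two represents infinitely many square classes. Indeed, for $a,a'\in\Q^\times$ the polynomial $ax^2+a'$ has a simple root modulo infinitely many primes, and at each of these it takes a value of valuation one. Splitting off one vector at a time, we can therefore write $Q\cong\langle a_1,\dots,a_m\rangle$ with $a_1,\dots,a_{m-1}$ independent modulo squares. The product of all the $a_i$ is a square, and this is then their only relation. Exactly $b$ of them are negative; renumber so that these are $a_1,a_3,\dots,a_{2b-1}$.

The action of $\Gamma_\Q$ on the $\sqrt{a_i}$ gives a surjection $\Gamma_\Q\to D$ taking $c$ to the image of $\gamma$. The formula
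\[e_Ie_J=(-1)^{\#\{(i,j)\in I\times J\,:\,i>j\}}\,e_{I\triangle J}\]
shows that the extension $E\to D$ has class $\sum_{i>j}\chi_i\cup\chi_j$. Its pullback to $H^2(\Gamma_\Q,\pm1)=\mathrm{Br}(\Q)[2]$ is $\sum_{i>j}(a_i,a_j)$. This is the Hasse invariant of $Q$, so it vanishes, and the surjection lifts to a homomorphism $s\colon\Gamma_\Q\to E$. The lift is surjective because $(\pm e_1e_2)^2=-1$.
\end{proof}

Let $L$ be the fixed field of $\ker s$. We make the following choices.
\begin{itemize}
\item A prime $p>2(N+1)$ that splits completely in $L$, and an isomorphism $\iota_0\colon\ov\Q_p\cong\C$.
\item Two distinct primes $q_1,q_2$ that split completely in $L(\mu_p)$.
\item An imaginary quadratic field $F$ in which every prime of $\Sigma$ splits, where $\Sigma$ consists of $p,q_1,q_2$ and the primes ramified in $L$.
\end{itemize}
Let $\cO$ be the ring of integers in a sufficiently large finite extension of $\Q_p$, with residue field $k$. Our residual representation is the reduction
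\[\bar r\colon\Gamma_\Q\xrightarrow{\ s\ }E\subset G(k).\]
No prime ramifies in both $L$ and $F(\mu_p)$, so these fields are linearly disjoint. By Lemma \ref{lem:E}(1), each $\sigma\circ\bar r|_{\Gamma_{F(\mu_p)}}$ is absolutely irreducible.

The use of an induced character as a starting point for automorphy lifting is a standard device, found for example in \cite{cht}. Here it applies to $\bar r$ itself.

\begin{lem}\label{lem:seed}
Each $\sigma\circ\bar r$ is the reduction of an orthogonal representation $R_0$ of $\Gamma_\Q$ such that $R_0|_{\Gamma_F}\cong r_{\Pi_0,\iota_0}$, where $\Pi_0$ is regular L-algebraic, cuspidal, $\iota_0$-ordinary and unramified outside $\Sigma$.
\end{lem}
\begin{proof}
Let $K$ be the fixed field of $s^{-1}(E\cap T)$. It is multiquadratic of degree $N$, and it is imaginary because $\gamma\notin T$. So $K$ is a CM field. By Lemma \ref{lem:E}(2) we have $\sigma\circ s=\Ind_K^\Q\chi$ for a character $\chi$ of $E\cap T$, and $\chi^c=\chi^{-1}$ because $\gamma$ inverts $T$.

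Let $\tau_1,\dots,\tau_{N/2}$ be a CM type of $K$, let $h$ be the class number, and let $t$ be a positive multiple of the number of roots of unity in $K$. The formula
\[\mathfrak a\longmapsto\prod_{j=1}^{N/2}\tau_j(x/\bar x)^{jt},\qquad \mathfrak a^h=(x),\]
defines an algebraic Hecke character of conductor one, since $x/\bar x$ is a root of unity when $x$ is a unit. Its $p$-adic character $\psi$ satisfies $\psi^c=\psi^{-1}$ and is crystalline above $p$, with the $N$ distinct Hodge--Tate weights $\pm jht$. After replacing $t$ by a multiple, $\psi$ has trivial reduction.

Put $R_0=\Ind_K^\Q(\chi\psi)$. It reduces to $\sigma\circ\bar r$, so it is irreducible on $\Gamma_F$. It is orthogonal, because the induction of $\chi\psi$ to the maximal real subfield of $K$ preserves the form $xy$. Automorphic induction \cite[Chapter 3, \S 6]{ac}, along a tower of quadratic extensions from $KF$ down to $F$, gives $\Pi_0$. By irreducibility each stage is cuspidal. The representation $\Pi_0$ is unramified outside $\Sigma\smallsetminus\{p\}$. Since $p$ splits in $K$, the representation $R_0|_p$ is a sum of crystalline characters with distinct weights. It is therefore ordinary, and so $\Pi_0$ is $\iota_0$-ordinary \cite[\S 2.1]{blggt}.
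\end{proof}

\section{Lifting the residual representation}\label{sec:lift}

We use two general theorems on deformation rings. By a \emph{component} of a local lifting ring we mean its quotient by a minimal prime not containing $p$. The first theorem is \cite[Proposition 4.2.6]{bg}, with the local rings of \cite[\S 3.3]{bg}, specialized to our group $G$.

\begin{thm}[Bellovin--Gee]\label{thm:bg}
Let $\bar r\colon\Gamma_\Q\to G(k)$ be unramified outside $\Sigma$, and suppose that
\[H^0(\Gamma_\Q,\g_k)=H^0(\Gamma_\Q,\g_k^*(1))=0,\qquad \dim\g_k^{\,c=1}=|\Phi|/2.\]
For $v\in\Sigma\smallsetminus\{p\}$ let $A_v$ be a component of the lifting ring of $\bar r|_v$. Let $A_p$ be a component of the crystalline lifting ring of $\bar r|_p$ with a given regular Hodge--Tate cocharacter. Let $A$ be the universal ring for deformations of $\bar r$ that are unramified outside $\Sigma$ and factor through $A_v$ at each $v\in\Sigma$. Then $\dim A\geq1$.
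\end{thm}

The second concerns the group $\mathcal G_N=(\GL_N\times\GL_1)\rtimes\{1,\jmath\}$ of \cite{cht}. Here $\jmath(g,a)\jmath^{-1}=(a\,{}^tg^{-1},a)$, and the multiplier character sends $(g,a)$ to $a$ and $\jmath$ to $-1$. Let $\mathrm O_N$ be the group of matrices with ${}^tg=g^{-1}$. A representation $R$ of $\Gamma_\Q$ in $\mathrm O_N$ gives a homomorphism $\widetilde R$ to $\mathcal G_N$, equal to $(R,1)$ on $\Gamma_F$ and to $(R,1)\jmath$ off $\Gamma_F$. Its multiplier is the quadratic character $\delta$ of $F/\Q$. The following is a case of \cite[Theorems 9.1 and 10.2]{tho}, which extend \cite{ger}; see also \cite[Theorems 2.4.1 and 2.4.2]{blggt}.

\begin{thm}[Geraghty, Thorne]\label{thm:ord}
Assume that $p>2(N+1)$, that $p\in\Sigma$, and that the primes of $\Sigma$ split in $F$. Let $\bar R\colon\Gamma_\Q\to\mathrm O_N(k)$ be absolutely irreducible on $\Gamma_{F(\mu_p)}$, and suppose that it is the reduction of an $R_0$ with the properties in Lemma \ref{lem:seed}. Fix a set of $N$ distinct integers that is stable under negation. Let $B$ be the universal ring for deformations of $\widetilde{\bar R}$ with multiplier $\delta$ whose restriction to $\Gamma_F$ is unramified outside $\Sigma$ and is semistable ordinary above $p$ with these Hodge--Tate weights. Then $B$ is a finite $\cO$-module, and the representation of $\Gamma_F$ given by any $\ov\Z_p$-point of $B$ is automorphic.
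\end{thm}

We now choose the components $A_v$ for the representation $\bar r$ of \S\ref{sec:res}. Note that $\bar r$ is trivial on the decomposition groups at $p$, $q_1$ and $q_2$.

\textit{The condition at $p$.}
Let $\mu=(p-1)\cdot(2^n,\dots,4,2)\in (p-1)X_\bullet(T)$. This cocharacter is regular. Its values on the vertices of the cube are distinct multiples of $p-1$, and it has the weight $0$ on $V$ at most once. The representation $\mu\circ\kappa$ is a crystalline lift of $\bar r|_p$. Let $A_p$ be a component through it of the crystalline lifting ring of its Hodge type.

For $\GL_N$, the generic fibre of a crystalline lifting ring with distinct weights is regular \cite[Theorem 3.3.8]{kis}, and its ordinary locus is a union of irreducible components \cite[Lemma 3.10]{ger}. So that locus is open and closed. Under $\sigma$, the connected scheme $\operatorname{Spec}A_p[1/p]$ meets it at the point $\sigma\circ\mu\circ\kappa$, and hence maps into it. As $A_p$ is reduced and $\cO$-flat, $\sigma$ of the universal lift over $A_p$ factors through the ordinary lifting ring.

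\textit{The condition at $q\in\{q_1,q_2\}$.}
The group $\Gamma_{\Q_q}$ has a quotient $\Z_p\rtimes\widehat\Z$ generated by an inertia element $\tau$ and a Frobenius lift $\phi$, with $\phi\tau\phi^{-1}=\tau^q$. Let $Y\in\g_\cO$ be the sum of Chevalley basis vectors for the simple roots. Since $q\equiv1\bmod p$, the formulas
\[r_q(\phi)=\rho^\vee(q),\qquad r_q(\tau)=\exp(pY)\]
define a lift of $\bar r|_q$, of Steinberg type as in \cite{bce,tang}. Let $A_q$ be a component through $r_q$.

\begin{lem}\label{lem:st}
For every $\ov\Z_p$-point $r'$ of $A_q$, the matrix $\spin(r'(\phi))$ has $q^{d/2}$ and $q^{-d/2}$ among its eigenvalues.
\end{lem}
\begin{proof}
This is true for $r_q$, so it suffices to show that the characteristic polynomial of $\phi$ is constant on $A_q$. Let $\Gamma_{\Q_q}$ act on $\g$ through $r_q$, with coefficients in $\cO[1/p]$. The $\phi$-invariants of $\g$ and of $\g(1)$ are, respectively, $\Lie T$ and the sum of the negative simple root spaces. The map $\operatorname{ad}Y$ is injective on both, so $H^0(\g)=H^0(\g(1))=0$. Local duality and the Euler characteristic formula give $H^1(\Gamma_{\Q_q},\g)=0$.

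Let $\mathfrak p$ be the maximal ideal of the domain $A_q[1/p]$ defined by $r_q$. By induction on $j$, the vanishing of $H^1$ shows that the universal lift is conjugate to $r_q$ modulo $\mathfrak p^j$. Since $\bigcap_j\mathfrak p^j=0$, the characteristic polynomial is constant.
\end{proof}

\textit{The conditions at the other primes of $\Sigma$.}
Let $A_v$ be any component through $s|_v$.

\begin{thm}\label{thm:lift}
The representation $\bar r$ has a lift $r\colon\Gamma_\Q\to G(\ov\Z_p)$ that is unramified outside $\Sigma$, lies on $A_v$ for each $v\in\Sigma$, and is such that each $\sigma\circ r$ is automorphic over $\Q$.
\end{thm}
\begin{proof}
We check the hypotheses of Theorem \ref{thm:bg}. Lemma \ref{lem:E}(3) gives $H^0(\Gamma_\Q,\g_k)=0$. We have $H^0(\Gamma_\Q,\g_k^*(1))=0$ because $\bar r$ is unramified at $p$ and $\kappa\bmod p$ is not. Finally, $\dim\g_k^{\,c=1}=\binom b2+\binom{m-b}2=|\Phi|/2$. So $\dim A\geq1$.

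Fix $\sigma$, and scale its invariant symmetric form over $\cO$ to have nonzero reduction. By Lemma \ref{lem:E}(1) the form is then perfect. As $\cO$ is large, we may assume that $\sigma$ takes values in $\mathrm O_N$. By Lemma \ref{lem:seed}, Theorem \ref{thm:ord} applies to $\bar R=\sigma\circ\bar r$ and the weights of $\sigma\circ\mu\circ\kappa$. By the choice of $A_p$, the rule $r\mapsto\widetilde{\sigma\circ r}$ defines a map $B\to A$.

This map is surjective if it is injective on tangent spaces, and for that it is enough that the maps
\[H^1(\Gamma_\Q,\g_k)\to H^1(\Gamma_F,\g_k)\to H^1(\Gamma_F,\mathfrak{gl}_N(k))\]
be injective. The first is injective because $p$ is odd. The matrices $\sigma(e_ie_j)$ are nonzero and belong to distinct characters of $E$, so $\g_k$ embeds in $\mathfrak{gl}_N(k)$. It is an $E$-stable direct summand by Maschke's theorem, so the second map is injective too.

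Thus $A$ is finite over $\cO$ and has dimension at least one. It therefore has a $\ov\Z_p$-point $r$. For each $\sigma$, the irreducible representation $\sigma\circ r|_{\Gamma_F}$ is automorphic by Theorem \ref{thm:ord}. Quadratic descent \cite[Lemma 2.2.2]{blggt} shows that $\sigma\circ r$ is automorphic over $\Q$.
\end{proof}

\section{The compatible system and its monodromy groups}\label{sec:system}

Let $r$ be as in Theorem \ref{thm:lift}.

\begin{lem}\label{lem:rank}
The Zariski closure of $r(\Gamma_\Q)$ contains a maximal torus of $G$.
\end{lem}
\begin{proof}
The group $r(\Gamma_\Q)$ is an extension of $E$ by a pro-$p$ group, so a Sylow $2$-subgroup $E'$ maps isomorphically onto $E$. Since $p\nmid|E|$, the representation of $E'$ on $V\otimes\ov\Q_p$ is determined by its reduction, and so it is $\bigoplus\chi_i$. Choose an orthonormal eigenbasis $f_1,\dots,f_m$.

The Lie algebra $\mathfrak h$ of the Zariski closure is stable under $E'$. As the $\chi_i\chi_j$ are distinct, $\mathfrak h$ is spanned by some of the $f_if_j$. For distinct $i,j,j'$ we have $[f_if_j,f_jf_{j'}]=2f_if_{j'}$. Hence $\mathfrak h=\bigoplus_I\mathfrak{so}(V_I)$, where $I$ runs over the blocks of a partition of $\{1,\dots,m\}$ and $V_I=\langle f_i:i\in I\rangle$.

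Each $V_I$ is a self-dual representation of an open subgroup of $\Gamma_\Q$. If $|I|$ is odd, it therefore has $0$ as a Hodge--Tate weight. By the choice of $\mu$, at most one block has odd size. So $\mathfrak h$ has rank $n$.
\end{proof}

The first paragraph of the next proof uses the symmetries of the set of weights, as in \cite{hl} and \cite[Lemma 3.4]{lee}.

\begin{lem}\label{lem:cube}
Let $H\subset U_\C$ be a connected reductive subgroup with maximal torus $T$. Suppose that $\Lie H$ contains a nilpotent element $Y$ with $\spin(Y)^d\neq0$. Then $H$ is conjugate to $G$ in $U_\C$.
\end{lem}
\begin{proof}
Let $\alpha$ be a root of $H$. The reflection $s_\alpha$ preserves the cube, so it is a signed permutation matrix. It is thus the reflection in some $\epsilon_i$ or $\epsilon_i\pm\epsilon_j$. For even $m$ the first case is excluded, since $s_\alpha$ preserves the weights of each $\sigma$. So $s_\alpha=s_\beta$ for some $\beta\in\Phi$. Take a vertex $w$ moved by this reflection. The $\alpha$-string from $w$ to $s_\alpha w$ consists of weights, and no three vertices of a cube are collinear, so $w-s_\alpha w=\pm\alpha$. Likewise $w-s_\beta w=\pm\beta$. Hence the root system $\Phi_H$ is contained in $\Phi$, with the same coroots.

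After conjugation in $H$, the element $Y$ is a sum of root vectors of $H$ for positive roots. Since $\spin(Y)^d\ne0$, there are weights $w_0,\dots,w_d$ of $\spin$ whose successive differences are positive roots in $\Phi_H$. Each step raises $\langle w,\rho^\vee\rangle$ by at least one, with equality only for a simple root of $\Phi$. On the weights of $\spin$ this function has minimum $-d/2$ and maximum $d/2$, attained only at $-\omega$ and $\omega$. So every step is a simple root, and the steps add up to $2\omega$. A nonzero dominant weight of an irreducible root system involves every simple root. Thus $\Phi_H$ contains all the simple roots, and $\Phi_H=\Phi$.

The groups $G$ and $H$ now have the same root datum, so there is an isomorphism $f\colon G\to H$ that is the identity on $T$. For each $\sigma$, the representations $\sigma\circ f$ and $\sigma$ of $G$ have the same weights and are therefore isomorphic. Hence $f$ is conjugation by an element of $U(\C)$.
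\end{proof}

Write $\sigma\circ r\cong r_{\Pi_\sigma,\iota_0}$. Each $\Pi_\sigma$ is self-dual, because $\sigma$ is. Choose one field $M$ for which Theorem \ref{thm:galois} holds for all the $\Pi_\sigma$. For each finite place $\lambda$ of $M$ choose an $M$-isomorphism $\iota\colon\ov M_\lambda\cong\C$, and put
\[r_\lambda=(r_{\Pi_\sigma,\iota})_\sigma\colon\Gamma_\Q\to U(\ov M_\lambda),\qquad R_\lambda=\spin\circ r_\lambda.\]
At the place $\lambda_0$ determined by $\iota_0$ we take $\iota=\iota_0$ and $r_{\lambda_0}=r$. The $R_\lambda$ form a strictly compatible system with distinct Hodge--Tate weights, and Theorem \ref{thm:main}(2) holds with $\Pi=\Pi_{\spin}$. The next result is Theorem \ref{thm:main}(1).

\begin{thm}\label{thm:system}
For every $\lambda$, a $U(\ov M_\lambda)$-conjugate of $r_\lambda$ takes values in $G$ and has Zariski-dense image there.
\end{thm}
\begin{proof}
Use $\iota$ to regard the Zariski closure $G_\lambda$ of the image as a subgroup of $U_\C$. Its identity component $H$ is reductive, since $r_\lambda$ is semisimple.

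\textit{The maximal torus.}
We repeat an argument of Serre \cite{ser:ribet} (see also \cite[\S 6]{lp}), in order to cover the case of two factors. Let $\ch$ send an element of $U$ to its characteristic polynomial, or pair of characteristic polynomials, in the space of monic polynomials with nonzero constant term. On the diagonal torus, $\ch$ is the finite quotient map by the permutation matrices in $U$. Choose bases in which $T$ is diagonal. By compatibility and the Chebotarev density theorem, the Zariski closure of $\ch(G_\lambda)$ is independent of $\lambda$. By Lemma \ref{lem:rank} it equals $\ch(T)$.

Conjugate so that a maximal torus $T'$ of $H$ is diagonal. Since $\ch(T')\subset\ch(T)$ and $T'$ is irreducible, $T'$ lies in one of the finitely many permutation conjugates of $T$. So we may assume that $T'\subset T$. Let $e=[G_\lambda:H]$. Raising eigenvalues to the $e$-th power maps $\ch(G_\lambda)$ into the closed set $\ch(H)=\ch(T')$, and hence maps $\ch(T)$ into $\ch(T')$. It also maps $\ch(T)$ onto itself. Comparing dimensions gives $T'=T$.

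\textit{The identity component.}
Choose $q\in\{q_1,q_2\}$ with $\lambda\nmid q$. By Lemma \ref{lem:st}, the Frobenius weights $\pm d$ occur in $\spin\circ r|_q$. By purity, the $d$-th power of its monodromy operator is nonzero (this use of purity is familiar from \cite[Lemma 1.4]{ty}). By strict compatibility the same holds for $R_\lambda|_q$. The monodromy operator of $r_\lambda|_q$ is a multiple of the logarithm of a unipotent element of $G_\lambda$, so it lies in $\Lie H$. By Lemma \ref{lem:cube}, we may conjugate so that $H=G$.

\textit{Connectedness.}
An element of $G_\lambda$ induces an automorphism of $G$ that fixes the isomorphism class of each $\sigma$. Such an automorphism is inner: the diagram $B_n$ has no symmetries, and a symmetry of $D_n$ fixing both spin nodes is trivial. By Schur's lemma, $G_\lambda$ is therefore generated by $G$ and by elements $z\in G_\lambda$ that are central in $U$. Since $\ch(z)\in\ch(T)$, each such $z$ is conjugate to an element of $T$, and so lies in $T$. Hence $G_\lambda=G$.
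\end{proof}

\section{Realization in the cohomology of a smooth projective variety}\label{sec:motive}

\begin{thm}\label{thm:motive}
There are a smooth projective geometrically connected variety $X/\Q$ and integers $i,j$ such that $R_\lambda$ embeds in $H^i(X_{\ov\Q},\ov\Q_l(j))$ for all $l$ and all $\lambda\mid l$.
\end{thm}

We follow \cite[\S 5]{bce} and \cite[\S 5]{tang}, and use the same two inputs. For an algebraic Hecke character $\eta$, write $\eta_\iota$ for its $l$-adic character.

\begin{enumerate}
\item[(a)] Let $\pi$ be a regular algebraic, conjugate self-dual, cuspidal automorphic representation of $\GL_N(\A_F)$, with Galois representations $W_\iota$. Assume that its weight is slightly regular, which is the case if the Hodge--Tate weights differ pairwise by at least two. Then there are a finite extension $F'/F$, an algebraic Hecke character $\eta$ of $F'$, a smooth projective scheme $Z_1/F'$ and integers $i_1,j_1$ with the following property. For every $\iota$, the space $H^{i_1}(Z_{1,\ov\Q},\ov\Q_l(j_1))$ has a nonzero subrepresentation whose semisimplification is a multiple of $W_\iota|_{\Gamma_{F'}}\otimes\eta_\iota$.
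\item[(b)] For an algebraic Hecke character $\eta$ of a number field $F'$, there are a finite extension $F''/F'$, an abelian variety $Z_2/F''$ and integers $i_2,j_2$ such that $\eta_\iota|_{\Gamma_{F''}}$ embeds in $H^{i_2}(Z_{2,\ov\Q},\ov\Q_l(j_2))$ for every $\iota$.
\end{enumerate}

Statement (a) is Shin's construction of $W_\iota$: see \cite[\S 5.2, Corollary 6.10, \S 7.1 and the proof of Theorem 7.5]{shin}, and the summary in \cite{lgc}. There $Z_1$ is a fibre power of the universal abelian scheme over a compact unitary Shimura variety. The field, the level, the power and $\eta$ are chosen from complex automorphic data, so they do not depend on $\iota$. Statement (b) belongs to the theory of complex multiplication \cite[IV, Proposition D.1]{dmos}.

\begin{proof}[Proof of Theorem \ref{thm:motive}]
Let $\varpi$ be a Hecke character of $F$ whose restriction to $\A_\Q^\times$ is $\delta$, and let $\Pi_F$ be the base change of $\Pi$. Since $N$ is even, $\varpi|\cdot|^{(1-N)/2}$ is algebraic. Hence the conjugate self-dual cuspidal representation $\pi=\Pi_F\otimes\varpi$ is regular algebraic, and its Galois representations are the twists of the $R_\lambda|_{\Gamma_F}$ by this algebraic character. Their Hodge--Tate weights differ pairwise by at least $p-1$, so (a) applies.

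By Theorem \ref{thm:system}, $R_\lambda$ is irreducible on every open subgroup of $\Gamma_\Q$. Take an irreducible submodule of the subrepresentation in (a). After absorbing the twist into $\eta$, we find that $R_\lambda|_{\Gamma_{F'}}\otimes\eta_\iota$ embeds in $H^{i_1}(Z_{1,\ov\Q},\ov\Q_l(j_1))$.

Apply (b) to $\eta^{-1}$. Enlarge $F'$ so that it contains $F''$ and so that the components of $Z_1$ are geometrically connected. Let $Z$ be the product of these components and $Z_2$, and put $i=i_1+i_2$ and $j=j_1+j_2$. By irreducibility and the K\"unneth formula, $R_\lambda|_{\Gamma_{F'}}$ embeds in $H^i(Z_{\ov\Q},\ov\Q_l(j))$. Here $i>0$, since $N>1$.

Let $X$ be the Weil restriction of $Z$ to $\Q$. By the K\"unneth formula again, $H^i(X_{\ov\Q},\ov\Q_l(j))$ contains $\Ind_{F'}^\Q H^i(Z_{\ov\Q},\ov\Q_l(j))$. Frobenius reciprocity gives a nonzero map from $R_\lambda$ to this induced representation, and the map is injective because $R_\lambda$ is irreducible.
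\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Comparison with earlier work}\label{sec:compare}

Our proof shares four deep inputs with \cite{tang}: Theorems \ref{thm:galois}, \ref{thm:bg} and \ref{thm:ord}, and Shin's construction. (Theorem \ref{thm:ord} and automorphic induction enter \cite{tang} through the results of \cite{blggt} that are built on them.) The comparison of deformation rings in Theorem \ref{thm:lift} and the use of a Steinberg prime come from \cite{bce,pt,tang}. The following parts of \cite{tang} are no longer needed.

\begin{itemize}
\item Its residual representation is obtained from a Scholz-type embedding problem and two successive twists by cohomology classes with prescribed local behaviour. This involves a further auxiliary prime and several genericity conditions. Proposition \ref{prop:s} replaces all of it.
\item Finiteness, potential automorphy and the compatible system are obtained there from \cite[Theorems 4.3.1 and C]{blggt}. These rest on the Dwork family, potential diagonalizability and Brauer induction. We need only the Hecke character of Lemma \ref{lem:seed} to apply the ordinary theorems directly.
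\item The monodromy groups are determined there using \cite[Theorem D]{blggt} (hence Larsen's maximality theorem and extremely regular weights), the Larsen--Pink classification of irreducible representations with a given formal character, and Dynkin's classification of subgroups containing a regular unipotent element. Lemmas \ref{lem:rank} and \ref{lem:cube} replace these, and remove the density one restriction.
\end{itemize}

When $8\mid m$, the half-spin representation has a kernel of order two. Knowing the monodromy group of $R_\lambda$ then gives a homomorphism only to a quotient of $\Spin_m$. Working in the unit group of $C^+$ produces $r_\lambda$ itself, with no further lifting problem.

For odd $m$, the argument of \cite[\S 6]{tang} gives weakly compatible systems with full monodromy at every prime. It rests on \cite{ks}, and so on Arthur's classification and on the cohomology of Shimura varieties for inner forms of $\mathrm{GSp}_{2n}$. More recently, Lee \cite[Theorem 1.1]{lee} used potential automorphy to show that odd spin monodromy at one place of a regular strictly compatible system over a totally real field propagates to a density one set of primes. Lee also explains how a general independence theorem announced by OpenAI would extend this to all places. Those results need no Steinberg prime, so they apply more widely than Theorem \ref{thm:system}. We use none of them.

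\end{document}
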